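\documentclass[11pt]{amsart}

\usepackage[top=1.5in, bottom=1.5in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FIM}{\mathrm{FIM}}
\newcommand{\FG}{\mathrm{FG}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\inv}{^{-1}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{T}{Theorem}[section]
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Corol}[T]{Corollary}
\newtheorem{Def}[T]{Definition}
\newtheorem{Problem}[T]{Question}

\begin{document}

\title[Indexed word problems for inverse monoids]{Indexed word problems for free inverse monoids\\ and graph expansions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M18, 20M05, 20F10, 68Q45}
\keywords{word problem, free inverse monoid, Munn tree, Margolis--Meakin expansion, indexed language, ET0L language, virtually free group}

\begin{abstract}
We prove that the word problem of a free inverse monoid of rank at least two is not an indexed language, and in particular is not ET0L. More generally, the Margolis--Meakin expansion of a group on at least two generators has an indexed word problem only if the group is finite. On the other hand, the expansion of any finitely generated virtually free group has a context-free co-word problem.
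\end{abstract}

\maketitle

\section{Introduction}

In 1971, Anisimov \cite{Ani} proposed to measure the difficulty of the word problem of a group by regarding it as a formal language, and he showed that this language is regular exactly for finite groups. A decade later, Muller and Schupp \cite{MS} identified the groups with a context-free word problem as the virtually free ones, that is, those whose Cayley graphs resemble trees. These theorems led to the study of larger classes of languages. Three of the most prominent are
\begin{itemize}
\item the indexed languages of Aho \cite{Aho}, together with their subclass of ET0L languages;
\item the multiple context-free languages \cite{SMFK};
\item the complements of context-free languages \cite{HRRT}.
\end{itemize}
For the role of the first class in group theory, see Gilman and Shapiro \cite{GS}.

Duncan and Gilman \cite{DG} carried this programme over to semigroups and monoids, taking as the word problem the set of all words $u\#v\rev$ such that $u$ and $v$ represent the same element. Free monoids and free groups then both have a context-free word problem. The natural next case is that of \emph{free inverse monoids}. By a theorem of Munn \cite{Munn}, two words are equal in a free inverse monoid if and only if they trace out the same subtree of the Cayley graph of the free group and end at the same vertex. The geometry is therefore as tree-like as possible, and the word problem can be solved in logarithmic space \cite{LO}. Its position among the language classes above has been harder to determine.

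The closest earlier work is that of Brough \cite{Brough}. She proved that no free inverse monoid of positive rank has a context-free word problem, and that in rank at least two the word problem is not even a finite intersection of context-free languages. In rank one she showed that the word problem is ET0L, hence indexed, and that its complement is context-free. The last statement was extended to all finite ranks by Brough, Johnson, Kambites and Nyberg-Brodda \cite{BJKN}. These results leave open whether the word problem is ET0L, or at least indexed, in higher rank. For the languages associated with Green's relations in free inverse monoids, a similar question is raised in \cite{BCM}.

In this paper we settle the question for the word problem. Munn's description makes sense with an arbitrary $X$-generated group $G$ in place of the free group, and it then defines the \emph{graph expansion} $M(G,X)$ of Margolis and Meakin \cite{MM}. We obtain a complete answer for all these monoids. Our results are the following:
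\begin{itemize}
\item the word problem of a free inverse monoid of rank at least two is neither indexed nor multiple context-free (Corollary \ref{cor:fim});
\item a free product of two inverse monoids with context-free word problems need not have an indexed word problem (Corollary \ref{cor:product});
\item $M(G,X)$ has an indexed word problem if and only if $G$ is finite or $|X|=1$ (Theorem \ref{thm:main});
\item if $G$ is virtually free, then $M(G,X)$ has a context-free co-word problem (Theorem \ref{thm:co}).
\end{itemize}

The negative results rest on Gilman's shrinking lemma \cite{Gil}, and the argument is modelled on his proof that $\{(ab^n)^n : n\geq 1\}$ is not indexed. The task is to find a configuration of this kind inside the word problem. We use a comb-shaped tree, which one word traverses in a single sweep, while the other word is forced to cross it from end to end once for every tooth. In Section \ref{sec:line} the comb is periodic, which suffices for free inverse monoids. In Section \ref{sec:comb} it is built on an arbitrary geodesic, which lets us treat all infinite groups, including torsion groups. Section \ref{sec:co} deals with the co-word problem, and the last section lists some open questions.

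\section{Preliminaries}

\subsection{Graphs}

Throughout, $X$ is a finite nonempty set and $A=X\cup X\inv$. An \emph{$X$-generated group} is a group $G$ together with a surjective homomorphism from the free group $\FG(X)$ onto $G$. We use the same symbol for a word over $A$ and for the element it represents when no confusion can arise.

The \emph{Cayley graph} $\Gamma=\Gamma(G,X)$ has vertex set $G$, and one edge $(g,x)$ joining $g$ to $gx$ for each $g\in G$ and $x\in X$. This edge carries the label $x$ when it is traversed forwards, and $x\inv$ when it is traversed backwards. Loops and parallel edges are allowed. Thus exactly $2|X|$ oriented edges leave each vertex, one for each letter of $A$, and each word labels exactly one path starting at a given vertex. A freely reduced word labels a path without backtracking. The group $G$ acts on $\Gamma$ by left translations. This action preserves labels and the path metric $d$, and it is free on the set of edges.

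For $w\in A^*$, we write $\Gamma(w)$ for the subgraph traversed by the path labelled $w$ starting at $1$. A \emph{branch vertex} of a tree is a vertex of degree at least three.

\subsection{Languages}

A \emph{factor} of a word is a block of consecutive letters, and a \emph{subword} is any word obtained by deleting letters. We write $w\rev$ for the reverse of $w$, and $|w|_b$ for the number of occurrences of the letter $b$ in $w$.

We do not need the definitions of indexed or multiple context-free languages, only the following facts. Both classes contain the context-free languages, and both are closed under homomorphisms, inverse homomorphisms and intersection with regular languages \cite{Aho,SMFK}. Every ET0L language is indexed \cite{Culik}. Every multiple context-free language has a semilinear Parikh image \cite{SMFK}. Finally, indexed languages satisfy the following shrinking lemma.

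\begin{T}[{\cite[Theorem A]{Gil}}]\label{thm:gilman}
Let $L$ be an indexed language and let $m$ be a positive integer. There is a constant $k>0$ such that every $z\in L$ with $|z|\geq k$ can be written as a product $z=z_1\cdots z_r$ of nonempty words, with $m<r\leq k$, in such a way that each choice of $m$ of the $z_i$ is included in a proper subproduct which lies in $L$.
\end{T}

Here a proper subproduct is obtained by omitting at least one of the $z_i$ and keeping the others in order. We use the theorem in the following form.

\begin{Lemma}\label{lem:shrink}
For every indexed language $L$ there is a constant $k\geq 1$ with the following property. If $z\in L$ has $k$ pairwise disjoint nonempty factors, then $L$ contains a proper subword of $z$ which has one of them as a factor.
\end{Lemma}

\begin{proof}
Let $k$ be given by Theorem \ref{thm:gilman} for $m=1$. We have $|z|\geq k$, so we may write $z=z_1\cdots z_r$ as in the theorem. There are at most $k-1$ boundaries between consecutive words $z_i$, and each of them splits at most one of the given factors. Hence one of these factors lies inside some $z_i$. A proper subproduct in $L$ which includes $z_i$ is as required.
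\end{proof}

If a monoid $M$ is generated by a finite set $A$, and $\#$ is a new symbol, then the \emph{word problem} of $M$ is
$$\WP(M,A)=\{u\#v\rev : u,v\in A^*,\ u=v \text{ in } M\}.$$
The \emph{co-word problem} is its complement in $A^*\#A^*$. The next lemma is standard. It allows us to treat chosen words as single letters.

\begin{Lemma}\label{lem:recode}
Let $B$ be a finite alphabet and $h\colon B^*\to M$ a homomorphism. If $\WP(M,A)$ is indexed, then so is
$$W_h=\{u\#v\rev : u,v\in B^*,\ h(u)=h(v)\}.$$
The same holds for multiple context-free languages.
\end{Lemma}

\begin{proof}
For each $b\in B$, choose a word $w_b\in A^*$ representing $h(b)$. Let $B'=\{b' : b\in B\}$ be a disjoint copy of $B$, and define a homomorphism $\eta$ by
$$\eta(b)=w_b,\qquad \eta(b')=(w_b)\rev,\qquad \eta(\#)=\#.$$
Then $W_h$ is obtained from $\eta\inv(\WP(M,A))\cap B^*\#(B')^*$ by removing the primes.
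\end{proof}

In particular, whether the word problem belongs to either class does not depend on the finite generating set.

\subsection{Inverse monoids}

A monoid is \emph{inverse} if for each element $s$ there is exactly one element $s\inv$ with $ss\inv s=s$ and $s\inv ss\inv=s\inv$. We refer to \cite{Law} for background. An inverse monoid generated by $X$ is generated as a monoid by $A=X\cup X\inv$. For inverse monoids one may define the word problem using $v\inv$ in place of $v\rev$. This only renames the letters to the right of $\#$, and does not affect our results.

Let $G$ be an $X$-generated group. The \emph{graph expansion} $M(G,X)$ is the quotient of $A^*$ in which
$$u=v \quad\text{if and only if}\quad \Gamma(u)=\Gamma(v) \text{ and } u=v \text{ in } G.$$
It is an inverse monoid \cite{MM}, and it is finite when $G$ is finite. Munn's theorem \cite{Munn} states that $M(\FG(X),X)$ is the free inverse monoid $\FIM(X)$. In this case $\Gamma(w)$ is called the \emph{Munn tree} of $w$.

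\section{Free inverse monoids and free products}\label{sec:line}

In this section, we give a criterion for an inverse monoid to have a non-indexed word problem, and apply it to free inverse monoids.

A word $w$ over the alphabet $\{a,a\inv,e\}$ describes a walk on $\Z$ starting at $0$. The letter $a$ is a step to the right, $a\inv$ is a step to the left, and $e$ \emph{marks} the current position without moving. Let $\mu(w)$ be the set of marked positions.

\begin{Lemma}\label{lem:profile}
Let $a$ be an element and $e$ an idempotent of an inverse monoid $M$. If two words over $\{a,a\inv,e\}$ visit the same positions, mark the same positions and end at the same position, then they are equal in $M$.
\end{Lemma}

\begin{proof}
Replace $e$ by $bb\inv$ in both words, where $b$ is a new letter. The resulting words have the same Munn tree and the same endpoint, so they are equal in $\FIM(\{a,b\})$. Now apply the homomorphism to $M$ given by $a\mapsto a$ and $b\mapsto e$. It sends $bb\inv$ to $e$.
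\end{proof}

\begin{Def}
An element $a$ and an idempotent $e$ of an inverse monoid $M$ form a \emph{marking pair} if $\mu(u)=\mu(v)$ for all words $u,v$ over $\{a,a\inv,e\}$ which are equal in $M$.
\end{Def}

\begin{T}\label{thm:marking}
If a finitely generated inverse monoid has a marking pair, then its word problem is neither indexed nor multiple context-free.
\end{T}

\begin{proof}
Let $(a,e)$ be a marking pair in $M$. Put $B=\{p,q,f,l,r\}$, and define
$$h(p)=a^3,\quad h(q)=a^{-3},\quad h(f)=e,\quad h(l)=aea\inv,\quad h(r)=a^2ea^{-2}.$$
We regard $h$ both as a substitution of words and as a homomorphism to $M$. Each letter of $B$ is read at a position divisible by $3$. The letters $f$, $l$ and $r$ do not change this position, and they make marks congruent to $0$, $1$ and $2$ modulo $3$, respectively.

Call a word in $lp^*fp^*r$ a \emph{row}. Let $K$ be the set of all words $u\#v\rev\in W_h$ with
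$$u\in (lp^*fp^*r\,q^*)^*\,lp^*fp^*r \qquad\text{and}\qquad v\in l(pf)^*r.$$
Then $K$ is the intersection of $W_h$ with a regular language. By Lemma \ref{lem:recode}, it suffices to show that $K$ is neither indexed nor multiple context-free.

Let $u\#v\rev\in K$, where $v=l(pf)^nr$ and $u$ has $m$ rows. Since $(a,e)$ is a marking pair,
$$\mu(h(u))=\mu(h(v))=\{1\}\cup\{3,6,\ldots,3n\}\cup\{3n+2\}.$$
Therefore every $l$ in $u$ is read at position $0$, and every $r$ at position $3n$. Moreover, each row makes only one mark divisible by $3$. We conclude that
\begin{equation}\label{eq:rows}
\text{each row has $n$ letters $p$, consecutive rows are separated by $q^n$, and $m\geq n$.}
\end{equation}

For $n\geq 1$ and $1\leq i\leq n$, let $\rho_i=lp^ifp^{n-i}r$, and put
$$u_n=\rho_1q^n\rho_2q^n\cdots q^n\rho_n,\qquad v_n=l(pf)^nr,\qquad z_n=u_n\#v_n\rev.$$
The words $h(u_n)$ and $h(v_n)$ both visit the positions $0,\ldots,3n+2$ and end at $3n$, and they have the same marks. Hence $z_n\in K$ by Lemma \ref{lem:profile}. By \eqref{eq:rows}, every word of $K$ which contains a row with $n$ letters $p$ has length at least $|z_n|$.

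Suppose that $K$ is indexed, and let $n$ be the constant of Lemma \ref{lem:shrink}. The rows $\rho_1,\ldots,\rho_n$ are disjoint factors of $z_n$, so some proper subword of $z_n$ lies in $K$ and contains one of them. This contradicts the last sentence of the previous paragraph.

Finally, by \eqref{eq:rows}, a word $z\in K$ with parameters $m$ and $n$ satisfies
$$|z|_l=m+1,\qquad |z|_f=m+n,\qquad |z|_p=mn+n.$$
As $z$ ranges over the words of $K$ with $|z|_f=2|z|_l-2$, the values of $|z|_p$ are therefore exactly the numbers $n^2+n$ with $n\geq1$. This set is not semilinear. Semilinear sets are closed under intersection and projection, so the Parikh image of $K$ is not semilinear, and $K$ is not multiple context-free.
\end{proof}

\begin{Corol}\label{cor:fim}
If $|X|\geq 2$, then the word problem of $\FIM(X)$ is not indexed, not ET0L and not multiple context-free.
\end{Corol}

\begin{proof}
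Let $a,b\in X$ be distinct. For a word $w$ over $\{a,a\inv,bb\inv\}$, we have $i\in\mu(w)$ if and only if the Munn tree of $w$ contains the edge $(a^i,b)$. Hence $(a,bb\inv)$ is a marking pair.
\end{proof}

Monoids with a context-free word problem are closed under free products of monoids \cite{BCP}. The situation is very different for free products in the category of inverse monoids.

\begin{Corol}\label{cor:product}
Let $S$ and $T$ be finitely generated inverse monoids. Suppose that $S$ maps onto a group with an element of infinite order, and that $T$ maps onto the semilattice $\{1,0\}$. Then the inverse monoid free product $S*T$ does not have an indexed word problem. In particular, this applies to $\Z*\{1,0\}$, both of whose factors have a context-free word problem.
\end{Corol}

\begin{proof}
Let $\sigma\colon S\to G$ and $\chi\colon T\to\{1,0\}$ be the two maps. Choose $a\in S$ such that $g=\sigma(a)$ has infinite order, and an idempotent $e\in T$ with $\chi(e)=0$. The pairs $(F,x)$, where $F\subseteq G$ is finite and $x\in G$, form an inverse monoid under
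$$(F,x)(F',x')=(F\cup xF',xx').$$
Map $s\in S$ to $(\emptyset,\sigma(s))$. Map $t\in T$ to $(\emptyset,1)$ if $\chi(t)=1$, and to $(\{1\},1)$ if $\chi(t)=0$. These homomorphisms extend to $S*T$. The image of a word $w$ over $\{a,a\inv,e\}$ has first coordinate $\{g^i : i\in\mu(w)\}$, which determines $\mu(w)$. Hence $(a,e)$ is a marking pair.
\end{proof}

\section{Graph expansions of arbitrary groups}\label{sec:comb}

The criterion of the previous section needs an element of infinite order, so it does not apply to the expansions of torsion groups. In this section we remove this restriction and prove the following classification.

\begin{T}\label{thm:main}
For an $X$-generated group $G$, the following conditions are equivalent:
\begin{enumerate}
\item the word problem of $M(G,X)$ is ET0L;
\item the word problem of $M(G,X)$ is indexed;
\item $G$ is finite or $|X|=1$.
\end{enumerate}
\end{T}

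If $G$ is finite, then so is $M(G,X)$, and its word problem is regular. If $G$ is infinite and $|X|=1$, then $M(G,X)$ is the free inverse monoid of rank one, whose word problem is ET0L by \cite{Brough}. Thus (3) implies (1), which in turn implies (2). For the rest of the section we assume that $G$ is infinite and $|X|\geq 2$, and we show that (2) fails.

Let $\nu$ be the number of distinct nontrivial elements of $G$ represented by letters of $A$. Every vertex of $\Gamma$ has exactly $\nu$ neighbours other than itself, and $\nu\geq 2$ because $G$ is infinite. We treat the cases $\nu=2$ and $\nu\geq3$ separately.

\begin{Lemma}\label{lem:two}
If $\nu=2$, then $M(G,X)$ has a marking pair.
\end{Lemma}

\begin{proof}
The two nontrivial elements represented by letters are either mutually inverse or both involutions. In the first case $G$ is infinite cyclic, and we let $c$ be a letter representing a generator. In the second case $G$ is infinite dihedral, and we let $c$ be a word of length two whose letters represent the two involutions. In both cases $c$ has infinite order, and $\cdots ccc\cdots$ labels a simple bi-infinite path $P$ through $1$ which is invariant under $\langle c\rangle$.

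At least four oriented edges leave $1$, and only two of them lie on $P$. Let $\varepsilon$ be an edge at $1$ which is not on $P$, and let $t$ be its label when traversed from $1$. The edges $c^i\varepsilon$, for $i\in\Z$, are pairwise distinct and do not lie on $P$. For a word $w$ over $\{c,c\inv,tt\inv\}$, the graph $\Gamma(w)$ therefore contains $c^i\varepsilon$ if and only if $i\in\mu(w)$. Hence $(c,tt\inv)$ is a marking pair.
\end{proof}

By Theorem \ref{thm:marking}, the next lemma completes the proof of Theorem \ref{thm:main}.

\begin{Lemma}\label{lem:three}
If $\nu\geq 3$, then the word problem of $M(G,X)$ is not indexed.
\end{Lemma}

\begin{proof}
The idea is the same as in Theorem \ref{thm:marking}. We can no longer use residues to recognize the ends of the comb, so we recognize them by the spacing of the teeth.

\smallskip
\emph{The language.} Let $B$ be the finite alphabet whose letters are
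\begin{itemize}
\item the words over $A$ of length $1$, called \emph{steps};
\item the words $tt\inv$ with $t\in A$, called \emph{tooth letters};
\item the words $y_1y_2y_3y_4tt\inv$ with $y_1,\ldots,y_4,t\in A$, called \emph{blocks};
\item the words over $A$ of length $14$, called \emph{end letters}.
\end{itemize}
Let $h$ send each letter of $B$ to the element of $M(G,X)$ which it represents. A word over $B$ labels a path in $\Gamma$ in the obvious way.

A \emph{pass} is a word over $B$ consisting of steps and exactly one tooth letter, such that its steps spell a freely reduced word of length at least $4$. Let $K$ be the set of all words $u\#v\rev\in W_h$ such that
\begin{itemize}
\item $u$ is an alternating product of end letters and passes, which begins and ends with an end letter;
\item $v$ consists of an end letter, followed by some blocks, followed by an end letter.
\end{itemize}
These conditions are regular. Suppose that the word problem of $M(G,X)$ is indexed. Then $K$ is indexed by Lemma \ref{lem:recode}. Let $k$ be the constant of Lemma \ref{lem:shrink} for $K$, and put
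$$N=2k-1,\qquad n=4N+4.$$

\smallskip
\emph{The comb.} Since $\Gamma$ is infinite, locally finite and vertex-transitive, it contains a geodesic path with consecutive vertices
$$g_{-4},g_{-3},\ldots,g_{n+4},\qquad g_0=1.$$
We call this path the \emph{spine}, and write $x_i$ for the label of its edge from $g_{i-1}$ to $g_i$. Let
$$I=\{-3\}\cup\{0,4,8,\ldots,n\}\cup\{n+3\}.$$
As $\nu\geq3$, for each $i\in I$ we can choose $t_i\in A$ with $g_it_i\notin\{g_{i-1},g_i,g_{i+1}\}$. The edge from $g_i$ labelled $t_i$ is the \emph{tooth} at $i$. The $N$ teeth at $4,8,\ldots,4N$ are the \emph{middle teeth}.

The spine is geodesic, so no vertex $g_it_i$ lies on it. For the same reason, $g_it_i=g_jt_j$ implies $|i-j|\leq2$, and hence $i=j$. The union $\Delta$ of the spine and the teeth is therefore a tree, whose branch vertices are the $g_i$ with $i\in I$. The only pairs of branch vertices at distance $3$ in $\Delta$ are
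$$E_0=\{g_{-3},g_0\}\qquad\text{and}\qquad E_1=\{g_n,g_{n+3}\}.$$

For $\epsilon\in\{0,1\}$, let $\Delta_\epsilon$ be the subtree consisting of the path between the two vertices of $E_\epsilon$ and all edges of $\Delta$ incident with these vertices. It has seven edges, and contains no middle tooth. Let $\alpha_0$ be the label of a closed path of length $14$ at $g_0$ which traverses exactly $\Delta_0$. Let $\alpha_1$ be the label of such a path at $g_n$ for $\Delta_1$. Both are end letters. Each of these paths stays within distance $4$ of its starting point.

\smallskip
\emph{The word.} For $1\leq j\leq N+1$, let $\beta_j$ be the block $x_{4j-3}x_{4j-2}x_{4j-1}x_{4j}t_{4j}t_{4j}\inv$. For $1\leq j\leq N$, let $\pi_j$ be the pass which follows the spine from $g_0$ to $g_n$ if $j$ is odd, and from $g_n$ to $g_0$ if $j$ is even, and which has the tooth letter $t_{4j}t_{4j}\inv$ at the vertex $g_{4j}$. Put
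$$u=\alpha_0\pi_1\alpha_1\pi_2\alpha_0\cdots\alpha_0\pi_N\alpha_1,\qquad v=\alpha_0\beta_1\cdots\beta_{N+1}\alpha_1.$$
Both words traverse exactly $\Delta$ and end at $g_n$. Hence $z=u\#v\rev\in K$.

The $k$ factors $\alpha_0\pi_j\alpha_1$ of $u$, for odd $j$, are pairwise disjoint. By Lemma \ref{lem:shrink}, there is a proper subword $z'=u'\#(v')\rev$ of $z$ which lies in $K$ and contains one of these factors. Here $u'$ is a subword of $u$ and $v'$ is a subword of $v$. The factor lies in $u'$, because $v'$ contains no steps. We show that $z'=z$, which is a contradiction.

\smallskip
\emph{Step 1: $v'=v$.} Read from $1$, the word $\alpha_0\pi_j\alpha_1$ visits $g_{-4}$ and $g_{n+4}$. By translation, it visits two vertices at distance $n+8$ wherever it starts. So the graph $\Gamma(u')=\Gamma(v')$ contains two vertices at distance $n+8$ in $\Gamma$.

On the other hand, $v'$ consists of $\alpha_0$, some number $s\leq N+1$ of blocks, and $\alpha_1$. Every vertex of $\Gamma(v')$ is within distance $4$ of a path of length $4s$. Hence $4s+8\geq n+8=4(N+1)+8$, and $s=N+1$. Thus $v'=v$, and $\Gamma(u')=\Delta$.

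\smallskip
\emph{Step 2: $u'=u$.} Each end letter of $u'$ is $\alpha_0$ or $\alpha_1$, so it traverses a translate of $\Delta_0$ or $\Delta_1$ contained in $\Delta$. This translate has two branch vertices at distance $3$, and the end letter is read at one of them. These two vertices must form $E_0$ or $E_1$, so the translate is $\Delta_0$ or $\Delta_1$. It follows that each end letter of $u'$ is read at a vertex of $E_0\cup E_1$, and traverses no middle tooth.

Now consider a pass of $u'$. Its tooth letter labels a closed path. Its steps therefore label a path without backtracking in the tree $\Delta$, of length at least $4$, between two vertices of $E_0\cup E_1$. Such a path joins $E_0$ to $E_1$ along the spine. Hence the pass has at least $n$ steps, and only its tooth letter can traverse a middle tooth.

Since $u'$ traverses all $N$ middle teeth, it has at least $N$ passes, and so at least $N+1$ end letters. Measuring length over $B$, we obtain
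$$|u'|\geq N(n+1)+(N+1)=|u|.$$
Therefore $u'=u$, and $z'=z$.
\end{proof}

\section{The co-word problem}\label{sec:co}

In contrast with the results above, it is easy to certify that two words are different when the Cayley graph is tree-like. For free groups, the following theorem is the result of \cite{BJKN}.

\begin{T}\label{thm:co}
If $G$ is virtually free, then the co-word problem of $M(G,X)$ is context-free.
\end{T}

\begin{proof}
We use the standard pushdown automaton for $G$; see \cite{MS}. Let $F$ be a free subgroup of finite index, and write each element of $G$ as $fs$, where $f\in F$ and $s$ belongs to a fixed right transversal containing $1$. The automaton keeps $s$ in its finite control and the reduced word for $f$ on its stack. It can multiply the stored element on the right by any letter of $A$, and it can test at any time whether the stored element is $1$.

Let $L_1$ be the set of words $u\#v\rev$ with $u\neq v$ in $G$. The automaton accepts it by multiplying by the letters of $u$, and then by the inverses of the letters of $v\rev$.

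Next, given $u$ and $v$, place the two paths with these labels in $\Gamma$ so that they have the same terminal vertex. Let $L_2$ be the set of words $u\#v\rev$ such that the first path uses an edge which the second does not. To accept $L_2$, the automaton guesses a factorization $u=u_1yu_2$ with $y\in A$. After a translation, we may suppose that this occurrence of $y$ is read along the edge $\varepsilon$ which leaves $1$ with label $y$. The automaton skips $u_1$ and multiplies by the letters of $yu_2$, so that it stores the common terminal vertex. It then follows the second path backwards, by multiplying by the inverses of the letters of $v\rev$. During this last stage it crosses $\varepsilon$ exactly when it multiplies $1$ by $y$, or arrives at $1$ by multiplying by $y\inv$. It accepts if neither happens.

The reversal $L_3$ of $L_2$ is also context-free. It consists of the words $u\#v\rev$ such that the second path uses an edge which the first does not.

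If $u\neq v$ in $G$, then $u\neq v$ in $M(G,X)$. If $u=v$ in $G$, then the two paths also have the same initial vertex, so $u\neq v$ in $M(G,X)$ if and only if $u\#v\rev\in L_2\cup L_3$. The co-word problem is therefore $L_1\cup L_2\cup L_3$.
\end{proof}

\section{Open questions}

We end with three questions suggested by our results.

The indexed languages form the second level of the hierarchy defined by higher-order pushdown automata. Our proofs depend on the shrinking lemma, and give no information about the higher levels.

\begin{Problem}
Is the word problem of the free inverse monoid of rank two accepted by a pushdown automaton of some finite order?
\end{Problem}

Theorem \ref{thm:main} characterizes finite groups by the word problems of their expansions. It is natural to ask whether the co-word problem characterizes virtually free groups in the same way.

\begin{Problem}
If $M(G,X)$ has a context-free co-word problem, must $G$ be virtually free?
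\end{Problem}

Lastly, Theorem \ref{thm:marking} exhibits an obstruction which has no counterpart in groups, since the idempotent in a marking pair cannot be the identity.

\begin{Problem}
Which finitely generated inverse monoids have a context-free word problem, and which have an indexed word problem?
\end{Problem}

\end{document}
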